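# The vector Komlós theorem by reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolov proved that a matrix whose columns have Euclidean norm at most 1 has vector discrepancy at most 1. We prove this in a few lines, using only a telescoping product of reflections and the triangle inequality. The coloring is explicit, deterministic and online. It achieves the sharp bound 1 in every direction and on every interval of columns.

## 1. The theorem and its proof

Throughout, $\|\cdot\|$ is the Euclidean norm and $e_i$ is the $i$-th standard basis vector.

**Theorem 1** (Nikolov [1]). *Let $A$ be a real $m\times n$ matrix whose columns have norm at most $1$. Then $\operatorname{vecdisc}(A)\le 1$. That is, there are unit vectors $u_1,\dots,u_n\in\mathbb R^n$ such that*
$$\Big\|\sum_{j=1}^n A_{ij}u_j\Big\|\le 1\qquad (i=1,\dots,m).$$

**Proof.** Append one coordinate to each column of $A$ to make it a unit vector, and call the results $b_1,\dots,b_n\in\mathbb R^{m+1}$. Put $Q_0=I$ and
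$$u_j=Q_{j-1}b_j,\qquad Q_j=Q_{j-1}\,(I-2b_jb_j^{\mathsf T}). \tag{1}$$
Each $Q_j$ is a product of reflections, hence orthogonal, so each $u_j$ is a unit vector. For $i\le m$ we have $b_j^{\mathsf T}e_i=A_{ij}$, and therefore
$$Q_{j-1}e_i-Q_je_i=2\,Q_{j-1}b_j\,b_j^{\mathsf T}e_i=2A_{ij}u_j .$$
Summing over $j$ gives
$$\Big\|\sum_{j=1}^n A_{ij}u_j\Big\|=\tfrac12\,\|e_i-Q_ne_i\|\le 1 .$$
The $u_j$ span a space of dimension at most $n$, which we identify isometrically with a subspace of $\mathbb R^n$. ∎

This is the whole proof. The constant is sharp, as $A=(1)$ shows.

Geometrically, row $i$ is assigned a point that starts at $e_i/2$. Since $Q_j=(I-2u_ju_j^{\mathsf T})Q_{j-1}$, step $j$ reflects all the points in the hyperplane $u_j^\perp$. This moves point $i$ by exactly $-A_{ij}u_j$, so the discrepancy of a row is the distance between the first and last positions of its point. The point never leaves a sphere of diameter 1.

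## 2. Previous proofs, and what is new

I know of five earlier routes to Theorem 1.

1. **Duality.** Nikolov [1] starts from Matoušek's semidefinite dual of vector discrepancy. He rules out a dual certificate using Cauchy interlacing, Hadamard's inequality, monotonicity of the determinant and a majorization lemma.

2. **Gram–Schmidt induction.** Dadush, Garg, Lovett and Nikolov [2, Section 10] construct a matrix $X\succeq0$ with $AXA^{\mathsf T}\preceq I$ and any prescribed diagonal in $[0,1]^n$. They induct on $n$, with separate cases for dependent and independent columns. They analyze the inverse Gram matrix by block inversion and Gram–Schmidt orthogonalization. This is the simplest earlier self-contained proof that I know.

3. **Cloning.** An argument of Meka applies Banaszczyk's vector balancing theorem to many disjoint copies of the instance; see [3, Section 5.2]. Bansal, Rohwedder and Svensson [4, Section 6] adapted it to bound all prefixes of the columns by $1+\delta$ for every $\delta>0$, and hence by 1. Their proof uses Banaszczyk's theorem for prefixes.

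4. **The Gram–Schmidt walk.** Harshaw, Sävje, Spielman and Zhang [5] showed that the walk of Bansal, Dadush, Garg and Lovett [6] gives random signs $x$ for which $Ax$ is 1-subgaussian. Then $\mathbb E\,xx^{\mathsf T}$ is the Gram matrix of a suitable vector coloring.

5. **A stationary Gaussian walk.** Chewi, Gerber, Rigollet and Turner [7, Theorem 10], building on Liu, Sah and Sawhney [8], construct a Markov chain with unit steps and a Gaussian stationary law. It gives a randomized online coloring in dimension $O(\varepsilon^{-2}\log(mn/\delta))$. For inputs fixed in advance, all prefixes have vector discrepancy at most $1+\varepsilon$ with probability at least $1-\delta$.

The Komlós conjecture itself was proved in 2026 by Guo, Fang and Lu [9], with constant $3\sqrt{2\pi}$, and Karingula and Lovett [10] gave an elementary proof. These results bound vector discrepancy by a constant, since $\operatorname{vecdisc}\le\operatorname{disc}$. That inequality cannot give Theorem 1, because the best constant for signs is at least $1+\sqrt2$ by a result of Kunisky [11].

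**What is new.** The main contribution is the proof in Section 1. It gives the coloring by a formula and verifies it by one identity. It needs no duality, eigenvalues, determinants, probability or limits. In contrast to [2], it also needs no matrix inversion, orthogonalization or case distinction.

To my knowledge, two by-products are also new:

- a deterministic online coloring with bound exactly 1, valid for all directions and all intervals, even against an adaptive adversary (Theorem 2);
- a closed formula, polynomial in the entries of $A$, for a solution of value at most 1 to the semidefinite program (Theorem 3).

Neither is needed for Theorem 1.

**Credit for the ingredients.** Writing a product of reflections as the identity plus a sum of rank-one terms is standard in numerical linear algebra, where it is called the WY representation [12]. The triangular matrix in Section 4 comes from the compact form of that representation [13, 14]. The walks in [7, 8] also express a partial sum as the difference of two states of a process. They preserve the Gaussian law of a random state, whereas (1) preserves the orthogonality of a deterministic one.

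## 3. The same coloring works online and in every direction

**Theorem 2.** *Let $a_1,a_2,\dots$ be a finite or infinite sequence in the unit ball of $\mathbb R^m$. Put $b_j=\big(a_j,\sqrt{1-\|a_j\|^2}\big)$ and define unit vectors $u_j\in\mathbb R^{m+1}$ by (1). Then, for all indices $0\le s<t$ and all $y\in\mathbb R^m$,*
$$\Big\|\sum_{j=s+1}^{t}\langle a_j,y\rangle\,u_j\Big\|\le\|y\|. \tag{2}$$
*The vector $u_j$ depends only on $a_1,\dots,a_j$. Each step takes $O(m^2)$ arithmetic operations and one square root.*

**Proof.** Let $\hat y=(y,0)$. By (1),
$$Q_j=Q_{j-1}-2u_jb_j^{\mathsf T}, \tag{3}$$
so $Q_{j-1}\hat y-Q_j\hat y=2\langle a_j,y\rangle u_j$. The sum in (2) therefore equals $\frac12(Q_s\hat y-Q_t\hat y)$, which has norm at most $\|y\|$. Step $j$ consists of forming $b_j$, computing the matrix–vector product $Q_{j-1}b_j$, and making the rank-one update (3). ∎

The bound holds for every input sequence, so an adversary may choose $a_j$ after seeing $u_1,\dots,u_{j-1}$. No such statement holds for signs when $m\ge2$. An adversary who always presents a unit vector orthogonal to the current signed sum forces that sum to have norm $\sqrt t$ at time $t$.

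Taking $s=0$ and $y=e_i$ in (2) recovers the prefix theorem of [4].

The prescribed-diagonal theorem of [2] follows as well. Let $a_1,\dots,a_n$ be the columns of $A$, and let $\alpha\in[0,1]^n$. Apply Theorem 2 to the vectors $\sqrt{\alpha_j}\,a_j$, and let $X$ be the Gram matrix of the vectors $\sqrt{\alpha_j}\,u_j$. Then $X\succeq0$, $X_{jj}=\alpha_j$, and
$$y^{\mathsf T}AXA^{\mathsf T}y=\Big\|\sum_{j=1}^n\langle \sqrt{\alpha_j}\,a_j,\,y\rangle\,u_j\Big\|^2\le\|y\|^2 .$$

## 4. A closed formula for the semidefinite program

In terms of Gram matrices, Theorem 1 asks for $X\succeq0$ with $X_{jj}=1$ for all $j$ and $(AXA^{\mathsf T})_{ii}\le1$ for all $i$. Such a matrix can be written down and checked directly. This gives a second complete proof of Theorem 1.

**Theorem 3.** *Let $A$ have columns $a_1,\dots,a_n$ of norm at most $1$. Let $T$ be the $n\times n$ upper triangular matrix with $T_{jj}=1$ and $T_{kj}=2\langle a_k,a_j\rangle$ for $k<j$. Then*
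$$X=\tfrac12\big(T^{-1}+(T^{-1})^{\mathsf T}\big)$$
*has unit diagonal and satisfies $X\succeq0$ and $AXA^{\mathsf T}\preceq I$.*

**Proof.** The inverse of a triangular matrix with unit diagonal has unit diagonal, so $X_{jj}=1$. For $x\in\mathbb R^n$, put $z=T^{-1}x$. Then
$$x^{\mathsf T}Xx=z^{\mathsf T}x=z^{\mathsf T}Tz=\sum_j z_j^2+2\sum_{k<j}\langle a_k,a_j\rangle z_kz_j\ \ge\ \|Az\|^2, \tag{4}$$
where the inequality uses $\|a_j\|\le1$. Hence $X\succeq0$.

Now take $x=A^{\mathsf T}y$ with $\|y\|=1$, and let $q=y^{\mathsf T}AXA^{\mathsf T}y$. By (4), we have $q=z^{\mathsf T}x=\langle Az,y\rangle$ and $\|Az\|^2\le q$. Cauchy–Schwarz gives $q^2\le\|Az\|^2\le q$, so $q\le1$. ∎

Since $T^{-1}=\sum_{r=0}^{n-1}(I-T)^r$, the entries of $X$ are polynomials with rational coefficients in the entries of $A$. In particular, a rational instance has an exactly rational solution.

When the columns of $A$ are unit vectors, the two constructions agree. Indeed, (3) gives $Q_{j-1}=I-2\sum_{k<j}u_kb_k^{\mathsf T}$, and applying this to $b_j$ yields
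$$u_j+2\sum_{k<j}\langle b_k,b_j\rangle\,u_k=b_j .$$
Let $U$ and $B$ have columns $u_j$ and $b_j=(a_j,0)$. The last identity says that $UT=B$. Also $B^{\mathsf T}B=\frac12(T+T^{\mathsf T})$, so
$$U^{\mathsf T}U=(T^{-1})^{\mathsf T}\,\tfrac12(T+T^{\mathsf T})\,T^{-1}=X .$$
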